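# Dissections, geodesics, and unicellular maps, with applications to mesh encoding and to random sampling in any genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fusy, Poulalhon and Schaeffer showed that closing the stems of a binary tree gives a bijection with irreducible quadrangular dissections of the hexagon. Beyond the plane, a counterpart was known only on the torus. We give a closure bijection in every genus $g\ge1$, between pointed irreducible quadrangulations and an explicit family of unicellular maps carrying binary trees. It specializes to triangulations.

For fixed $g$, the bijection yields a uniform sampler for polyhedral maps with exactly $n$ edges that uses $O(n)$ operations on average. It also encodes essentially 3-connected maps in $2n+O(g\log n)$ bits. The proof uses no canonical orientation. It cuts the surface along geodesics into at most $6g-3$ planar pieces, in such a way that irreducibility can be tested on each piece separately.

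## 1. Introduction

The starting point of this work is the main theorem of Fusy, Poulalhon and Schaeffer [FPS08]: unrooted binary trees with $n$ nodes are in bijection with quadrangular dissections of the hexagon that have $n$ inner vertices and no non-facial 4-cycle. Such dissections are called irreducible. A positive proportion of them represent 3-connected planar maps, which can therefore be counted, sampled and encoded by means of trees. We extend this correspondence to all closed orientable surfaces.

### 1.1 Graphs, dissections and unicellular maps

In the plane, bijections for maps without short cycles now belong to general theories, based on orientations [BF12, AP15] or on slices [BG14]. On the torus, the orientation method was carried out for triangulations by Despré, Gonçalves and Lévêque [DGL17], for girth constraints by Fusy and Lévêque [FL20], and for irreducible dissections by Bonichon, Fusy and Lévêque [BFL21].

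The last of these papers describes the obstacle to going further: no canonical orientation is known in arbitrary genus, and the slice method for irreducible maps had not been extended there. The bijections available in every genus, such as [CMS09, Lep19], impose no constraint on short cycles. The constrained families have been counted by substitution in generating functions [BGRW96, BeG11, Bud22].

Our result involves two families, defined precisely in Section 2.

- A *balanced map* is a unicellular map made of chains, with one binary tree hanging to the left or to the right of each inner vertex of a chain. Every cycle has as many trees on its left as on its right. Each chain may carry one extra tree, and must do so if it carries no other.
- A quadrangulation with a marked vertex, the *pole*, is *irreducible* if every disc of perimeter at most 4 without the pole in its interior is a face. It has between $4g$ and $12g-6$ canonically defined edges called *spokes*, one of which serves as a root.

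**Theorem 1.1.** *For every $g\ge1$, there is a one-to-one correspondence between balanced maps of genus $g$ with $n$ leaves and pointed irreducible quadrangulations of genus $g$ with $n$ faces and a marked spoke.*

The correspondence is the closure of [FPS08], preceded by one local operation on each chain. The pole takes the place of the hexagon.

Short cycles are allowed to surround the pole. Hence, as in the planar theorem, the family is larger than the one coming from 3-connected maps. It contains the quadrangulations of all essentially 3-connected maps, with any choice of pole, and these form a positive proportion of it. For $g=1$, both the family and the bijection differ from those of [BFL21].

Several tools are borrowed. The surface is cut with the help of the Marcus–Schaeffer bijection and its schemes [CMS09], along extremal geodesics of the kind used in [CMM13]. Our *lenses* are slices in the sense of Bouttier and Guitter [BG14], and Lemma 4.5 is their decomposition. Our *diamonds* are relatives of the diangles of [BGM22] and of the quadrilaterals with geodesic sides of [BM22]. The new steps are a cutting compatible with irreducibility (Theorem 4.2) and the encoding of irreducible diamonds by chains of binary trees (Proposition 4.7).

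### 1.2 Random sampling

A map is *polyhedral* if it is 3-connected and has face-width at least 3. These maps describe polygonal meshes on a surface. The sampler of [FPS08] generates them in expected linear time in genus 0. We obtain the same bound in every fixed genus, with arithmetic operations counted at unit cost.

### 1.3 Succinct encoding

Theorem 1.1 also extends the optimal rate of two bits per edge to every fixed genus, with logarithmic redundancy. Asymptotically optimal codes for triangular and quadrangular meshes of fixed topology were given in [CFL10]. Our decoder takes linear time. For the encoder we claim only polynomial time.

### 1.4 Outline of the paper

Sections 2 and 3 give the definitions and two classical correspondences. Section 4 describes the closure and proves that it is a bijection, assuming a decomposition theorem. Sections 5, 6 and 7 treat counting, sampling and coding. The decomposition theorem is proved in Section 8.

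## 2. Definitions

### 2.1 Maps

A *map* of genus $g$ is a cellular embedding of a connected multigraph in the closed oriented surface of genus $g$, up to orientation-preserving homeomorphism. A *plane map* has genus 0 and a distinguished outer face. The contour of a face is always followed with the face on the right.

A *geodesic* is a shortest path. It is *strict* if no other geodesic has the same ends. In a bipartite map, every other path between the ends of a strict geodesic is longer by at least 2. Between two outer corners of a plane map there is a *leftmost* geodesic, which has all the others weakly on its right.

A plane map with quadrangular inner faces is *irreducible* if it has no 2-cycle and each of its 4-cycles encloses a single face.

### 2.2 Trees and unicellular maps

A *binary tree* is either a *stem*, that is, an edge ending at a leaf, or an edge ending at a node that carries an ordered pair of binary trees. It is attached to other objects by the origin of this first edge.

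A map is *unicellular* if it has one face. In genus $g\ge1$, repeatedly deleting its leaves produces its *core*. Vertices of degree at least 3 in the core are *junctions*. They cut the core into paths called *chains*. Replacing each chain by an edge gives the *scheme*. By Euler's relation, a scheme with $E$ edges satisfies
$$\sum_x(\deg x-2)=4g-2,\qquad 2g\le E\le 6g-3. \tag{1}$$
A scheme is *rooted* by marking a corner. Each edge is then oriented in the direction in which the contour first follows it, starting from the root.

Take a rooted scheme, subdivide its edges, and attach one binary tree to each new vertex, on the left or on the right. A chain with $m$ trees has edges $e_0,\dots,e_m$. The *height* of $e_i$ is the number of right trees minus the number of left trees among the first $i$. The *slope* of the chain is the height of $e_m$. Its *special edge* is the last edge of minimal height.

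**Definition.** A *balanced map* is a map of this form, together with at most one *extra* binary tree for each chain, such that:

- the slopes sum to zero along every cycle of the scheme, where a chain followed backwards counts negatively;
- every chain with $m=0$ has an extra tree.

The leaves of a balanced map include those of its extra trees. Its other vertices are called *nodes*.

### 2.3 Pointed quadrangulations

A *quadrangulation* is a bipartite map whose faces have degree 4. Let $Q$ be a quadrangulation of genus $g\ge1$ with a pole $o$. The *label* $\ell(x)$ of a vertex is its distance to $o$. Each edge is directed toward its lower end, and is a *descending* edge of its upper end.

Lift $Q$ to the universal cover of the surface punctured at $o$, and restore the lifts of $o$ as vertices of infinite degree. These vertices are the *poles* of the resulting planar map $\widetilde Q$. They lie on the boundary of the covering disc, so a cycle of $\widetilde Q$ has finitely many faces and no pole in its interior. Labels are lifted from $Q$.

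The pointed quadrangulation $Q$ is *irreducible* if $\widetilde Q$ has no 2-cycle and each of its 4-cycles encloses a single face.

Let $e$ be an edge of $\widetilde Q$ whose lower end $y$ is not a pole. The *successor* of $e$ is the first descending edge of $y$ met when turning counterclockwise from $e$. In other words, it is the rightmost way down. Taking successors repeatedly leads to a pole, the *target* of $e$.

A *branch vertex* is a vertex whose descending edges have at least three different targets. A *spoke* is a descending edge of a branch vertex whose target differs from that of the next descending edge counterclockwise. Both notions project to $Q$.

## 3. Correspondences between families of maps

### 3.1 3-connected maps and irreducible quadrangulations

The *angular map* of a map $M$ has a black vertex for each vertex of $M$, a white vertex for each face, and an edge for each corner. This is a bijection between maps of genus $g$ with $n$ edges and bicolored quadrangulations of genus $g$ with $n$ faces.

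A map is *essentially 3-connected* if its lift to the universal cover of the closed surface is 3-connected. Equivalently, the lift $Q^\infty$ of its angular map has no 2-cycle and no non-facial 4-cycle [RV90, BFL21]. Polyhedral maps are those whose angular map itself has no 2-cycle and no non-facial 4-cycle. They are essentially 3-connected.

**Lemma 3.1.** *The angular map of an essentially 3-connected map is irreducible for every choice of pole.*

*Proof.* There is a projection $\widetilde Q\to Q^\infty$ that preserves the orientation of faces. A cycle of length at most 4 enclosing $N\ge1$ faces projects to a closed walk whose winding numbers around the faces sum to $N$. In $Q^\infty$, such a walk either has all winding numbers zero or is a face contour. Hence $N=1$ and the length is 4. ∎

### 3.2 Quadrangulations and labelled unicellular maps

**Theorem 3.2** (Marcus–Schaeffer; [CMS09, Theorem 1]). *A pointed quadrangulation $Q$ determines a unicellular map $T$ on the same surface, whose vertices are those of $Q$ other than $o$. Labels vary by at most 1 along the edges of $T$. The edges of $Q$ are non-crossing chords in the face of $T$, one leaving each corner. The chord from a corner of label $i$ goes to the next corner of label $i-1$ along the contour, or to $o$ if $i=1$.*

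## 4. Bijection between balanced maps and irreducible quadrangulations

### 4.1 Closure mapping: from unicellular maps to quadrangulations

**Local closure.** An *open map* is a map with a distinguished outer face, all other faces being quadrangles. Each step of the outer contour is marked *up* ($\uparrow$) or *down* ($\downarrow$). We require that the origin of each up step have only one outer corner.

When an up step is immediately followed by a down step, a *local closure* folds their two edges together. This merges the origin of the first step with the end of the second. If the outer face has degree more than 2, these two vertices are distinct. The genus is thus unchanged, and the map remains open. Steps are matched like parentheses, so the order of the local closures is irrelevant.

Suppose that there are as many up steps as down steps. The *complete closure* performs local closures until two steps remain, and then glues these together. The origin of the last up step is the pole.

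**Trees and bridges.** To turn a binary tree $\tau$ into an open map, replace each stem by a quadrangle attached at one vertex, with contour $\downarrow\uparrow\uparrow\uparrow$. The down step stands for the stem itself. Mark both sides of every other edge down. Three successive local closures at such a quadrangle amount to one local closure of [FPS08].

The contour word of $\tau$, read from its attachment vertex $t$, starts with $\downarrow$ and has two more up steps than down steps. Perform all local closures inside this word. This gives a plane map $\Lambda(\tau)$ with contour $\downarrow^p\uparrow^{p+2}$, where $p\ge1$.

Now change the last but one step into a down step, and call its origin $s$. The contour reads $\downarrow\uparrow$ from $s$ to $t$, and $\downarrow^p\uparrow^p$ from $t$ to $s$. We call this map the *bridge* of $\Lambda(\tau)$.

**Closure of a balanced map.** The closure has three stages.

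1. In each chain, contract the special edge if there is no extra tree. If there is an extra tree $\tau$, replace the special edge by the bridge of $\Lambda(\tau)$, with $s$ at its origin and $t$ at its end.
2. Replace the remaining stems by quadrangles as above. Mark down both sides of the other edges of the chains and of the hanging trees.
3. Perform the complete closure, and mark the edge of the step that leaves the root corner.

A chain with $m$ trees has $m$ non-special edges. Their $2m$ down steps compensate for the excess of the trees, so the third stage is well defined.

For example, take the toroidal scheme with two loops, and give each loop a single stem as its extra tree. The contour is $(\downarrow\uparrow)^4$. The closure is the toroidal quadrangulation with two vertices and two faces.

**Lemma 4.1.** *The closure of a balanced map has the same genus, and has one face for each leaf. Its vertices other than the pole are the nodes, with the ends of each contracted edge identified. Its edges are the edges of the open map that carry no up step.*

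*Proof.* The vertices that are not nodes are exactly the origins of up steps. A local closure absorbs one such vertex into another vertex, and absorbs the edge of an up step into another edge. The first property is thereby preserved. At the end, the only remaining origin of an up step is the pole. ∎

### 4.2 Diamonds

A *diamond* is a plane map with quadrangular inner faces and four marked outer corners $u,A,w,B$, in contour order. These corners cut the contour into four *sides*, which we direct as follows:
$$\alpha_u:u\to A,\qquad \alpha_w:w\to A,\qquad \beta_w:w\to B,\qquad \beta_u:u\to B.$$
The following conditions are required.

- The *strict sides* $\alpha_u,\beta_w$ are strict geodesics, and the *weak sides* $\alpha_w,\beta_u$ are geodesics.
- The two sides leaving $u$ have the same length and different first edges. The same holds at $w$.

Strict sides have the outer face on their right, and weak sides have it on their left. The *label* of a vertex is its distance to $\{A,B\}$, so all four sides are descending paths. The *slope* is $\ell(w)-\ell(u)$.

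By strictness, $\alpha_u$ and $\alpha_w$ coincide from their first common vertex on. Their common part is a pendant path, called a *tail*. The same holds at $B$. We identify diamonds that differ by lengthening both tails equally, so tails may be taken as long as needed. Removing them gives the *trimmed* diamond. A diamond is *trivial* if $u=w$, which happens exactly when it has no inner face.

We shall use two facts, together with their images under the half-turn $u\leftrightarrow w$, $A\leftrightarrow B$.

- **(F1)** Every maximal descending path from $u$ other than $\alpha_u$ ends at $B$. In particular, $\beta_u\setminus\{u\}$ meets neither $\alpha_u$ nor $\alpha_w$.
- **(F2)** The strict sides have no common edge, since both would follow the same side of it.

A *diamond system* is a rooted scheme $K$ with a nontrivial diamond on each edge, placed with $u$ at the origin and $w$ at the end, such that slopes sum to zero along cycles. Replace each edge by its trimmed diamond. Mark the steps of strict sides down and those of weak sides up. By (F1) this is an open map. Its complete closure is the *gluing* of the system.

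The gluing has a second description. Adjust the tails so that labels agree at the vertices of $K$ and the shortest tail is empty. At each corner of $K$, a weak side and a strict side of equal length start; glue them together. A tail edge simply passes the gluing on to the next corner. So in both descriptions each up step is glued to the next down step at the same level. All the ends $A$ and $B$ become the pole. Every other vertex has a lower neighbor, so the labels become the distances to the pole.

**Theorem 4.2.** *For $g\ge1$, gluing is a bijection between diamond systems of genus $g$ and pointed quadrangulations of genus $g$ with a marked spoke. The vertices of the scheme become the branch vertices, and the first edges of the strict sides become the spokes, one for each corner. The quadrangulation is irreducible if and only if all the diamonds are.*

The proof is given in Section 8.

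### 4.3 Lenses and opening

It remains to encode irreducible diamonds.

**Lemma 4.3.** *Glue two irreducible plane maps along a simple boundary path $\gamma$ that is a strict geodesic in the first map. The result is irreducible.*

*Proof.* Consider a cycle of length at most 4 contained in neither map. It has an arc outside $\gamma$ in each of them, with both ends on $\gamma$. The arc in the first map has length at least 3, with equality only if its ends are consecutive on $\gamma$. The other arc is then an edge parallel to an edge of $\gamma$, which is excluded. ∎

A *lens* is an irreducible plane map bounded by a cycle of length $2p+2$, $p\ge1$, with a marked outer vertex, its *top*. The first $p$ edges of the contour from the top must form a strict geodesic. This path is the *short side*, and it ends at the *apex*. The other boundary path from the top to the apex is the *long side*. The long side becomes a geodesic when the first edge of the short side is deleted.

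A *wedge* $(M,\alpha)$ is an irreducible plane map $M$ with a portion $\alpha$ of its outer contour that is a strict geodesic. We require $\alpha$ to finish with a pendant path, as long as needed, whose end is called $A$.

Let $(M',\alpha')$ be a wedge, with $\alpha'$ starting at $v$. Assume that the contour edge $uv$ preceding $\alpha'$ is not the first edge of $\alpha'$. To *graft* a lens $\Lambda$ is to glue its long side along the beginning of $\alpha'$. In the resulting map $M$, let $\alpha$ consist of $uv$, the short side, and the rest of $\alpha'$. Let $e$ be the second edge of $\alpha$.

**Lemma 4.4.** *The pair $(M,\alpha)$ is a wedge. Every wedge in which the second edge of $\alpha$ borders an inner face arises from a unique grafting. Distances between vertices of $M'$ are the same in $M-e$ as in $M'$.*

*Proof.* The last assertion holds because the long side is a geodesic of $\Lambda-e$. Since $e$ can be bypassed around its face, distances in $M$ are smaller by at most 2. Irreducibility follows from Lemma 4.3.

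Write $|\alpha'|=h+1$, so that $|\alpha|=h$. Strictness of $\alpha'$ gives $d_{M'}(u,A)=h+2$. Hence a geodesic from $u$ to $A$ in $M$ uses $e$. As $d_M(v,A)\ge h-1$, this geodesic has length $h$ and starts with $uv$ and $e$.

Let $y$ be its next vertex on $\alpha'$. From $y$ on it avoids $e$, and so is no shorter than $\alpha'$. Therefore its part from $v$ to $y$, followed by the long side from $y$, is no longer than the short side. It must be the short side, and $y$ is the apex. Beyond the apex, the geodesic cannot return to a higher vertex of the long side. It stays in $M'$ and follows $\alpha'$. Thus $\alpha$ is strict.

The path $\alpha'$ is the leftmost geodesic from $v$ to $A$ in $M-e$, which proves uniqueness.

For existence, start from a wedge $(M,\alpha)$ with $|\alpha|=h$, whose second edge $e$ borders an inner face. Let $\alpha'$ be the leftmost geodesic from $v$ to $A$ in $M-e$. It has length $h+1$. It avoids $u$, because $d_{M-e}(u,A)\ge h+2$. Once it meets $\alpha$ again it follows $\alpha$, so the two paths enclose a lens. Cutting this lens off leaves a map in which $\alpha'$, being leftmost, is strict. ∎

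**Lemma 4.5** (after [BG14]). *The mapping $\tau\mapsto\Lambda(\tau)$ is a bijection between binary trees and lenses.*

*Proof.* A lens with $p=1$ is a single face, and corresponds to a stem. View any lens as a wedge by attaching a pendant path at its apex.

A lens with top $u$ and $p\ge2$ is obtained by grafting a unique lens $\Lambda_1$ on a unique wedge $(M',\alpha')$. The contour of $M'$ consists of $\alpha'$ and a second path from $v$, longer by 2. This path takes the edge $vu$, then the old long side and the pendant path. From $u$ on it is a geodesic of $M'$, so it follows $\alpha'$ as soon as it meets it. Hence $M'$ is a lens $\Lambda_2$ with a pendant path.

Conversely, graft any lens $\Lambda_1$ on any lens $\Lambda_2$. The contour of the result consists of $\alpha$ and a simple path from $u$ that avoids $v$ and is longer by 2. Since $\alpha$ is strict, this path is a geodesic after its first edge. It therefore follows $\alpha$ as soon as it meets it, and the result is a lens with $p\ge2$.

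Finally, the word of a tree with subtrees $\tau_1,\tau_2$ is $\downarrow W_1W_2\downarrow$, where $W_i$ is the word of $\tau_i$. The local closures glue the long side of $\Lambda(\tau_1)$ along the short side of $\Lambda(\tau_2)$, and the last step of $\Lambda(\tau_2)$ to the first edge of the tree. This is the grafting just described. The lemma follows by induction. ∎

Let $P'$ be a diamond with corners $v,A,w,B$, and let $\alpha',\beta'$ be its sides leaving $v$. There are two ways to add a lens $\Lambda$ at $v$.

- *Left addition.* Glue the short side of $\Lambda$ along $\beta'$. The new corner $u$ is the second vertex of the long side. The side $\alpha_u$ is $uv$ followed by $\alpha'$. The side $\beta_u$ follows the long side and then the rest of $\beta'$.
- *Right addition.* Graft $\Lambda$ on $\alpha'$, and let $\alpha_u$ be the resulting path $\alpha$. The new corner $u$ is the second vertex of $\beta'$, and $\beta_u$ is the rest of $\beta'$.

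A left addition lengthens both sides by 1, and a right addition shortens both by 1.

**Lemma 4.6.** *The irreducible diamonds with $\ell(u)\ge\ell(w)$ are exactly the following, each obtained in one way:*

1. *the trivial diamond;*
2. *the bridge of a lens, with $u=s$ and $w=t$;*
3. *the result of a left addition to an irreducible diamond;*
4. *the result of a right addition to an irreducible diamond.*

*In cases 3 and 4, the only restriction is that $\ell(u)\ge\ell(w)$ after the addition.*

*Proof. Decomposition.* Let $P$ be nontrivial, and put $h=\ell(u)$. Let $v$ be the second vertex of $\alpha_u$ and $e$ its second edge. Since $h\ge\ell(w)$ and $u\ne w$, the vertex $u$ lies on no side leaving $w$.

Suppose first that $v$ has a descending edge other than $e$. By (F1) that edge leads to $B$. So the leftmost geodesic $\beta'$ from $v$ to $B$ is descending and does not start with $e$. It follows $\beta_u$ from their first common vertex. These two paths and the edge $uv$ enclose a lens with top $v$, whose short side lies on $\beta'$. Cutting it off leaves a diamond. This is case 3.

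Suppose next that $e$ is the only descending edge of $v$ and that it borders an inner face. Lemma 4.4 removes a lens and leaves a strict side $\alpha'$ of length $h+1$. Let $\beta'$ be $vu$ followed by $\beta_u$. It is a geodesic of the remaining map, since a shorter path would be a descending path of $P$ from $v$ avoiding $e$. The sides leaving $w$ keep their properties. This is case 4.

Otherwise $e$ is the only descending edge of $v$, and by (F1) and (F2) it lies on $\alpha_w$. We have $v\ne w$, because $w$ has two descending edges. Hence $\ell(w)=h$, and $\alpha_w$ starts with $wv$. By (F2), $v$ is not on $\beta_w$. The trimmed diamond is thus bounded by a cycle, and is a lens with top $w$. This is case 2.

*Construction.* Irreducibility follows in each case from Lemma 4.3. We check that each construction gives a diamond, and that the decomposition undoes it.

In a bridge, $\beta_w$ is the short side and $\beta_u$ is the long side without its first two edges. The two other trimmed sides are single edges. All conditions hold, and the only descending edge of $v$ is in the tail.

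In a left addition, the short side is strict, so the geodesics between vertices of $P'$ are unchanged. Labels extend to $\Lambda$ according to the distance to its apex, and both sides leaving $u$ are descending. A descending path from $u$ to $A$ enters $P'$ at a vertex of $\beta'$. By (F1) in $P'$, this vertex is $v$. Hence $\alpha_u$ is strict. The vertex $v$ has two descending edges, and $\beta'$ is its leftmost geodesic to $B$.

In a right addition, let $|\alpha'|=|\beta'|=h+1$, where $h\ge\ell(w)$. Lemma 4.4 shows that $\alpha_u$ is strict. Consider a simple path from a vertex $y\neq v$ of $P'$ to $A$ or $B$ that uses $e$. Bypassing $e$ shows that its length is at least
$$d_{P'}(y,v)+h-1\ \ge\ h. \tag{2}$$
Hence $\beta_u$, $\alpha_w$ and $\beta_w$ remain geodesics.

A second geodesic from $w$ to $B$ would have to leave $P'$. If it avoids $e$, replace its passages through $\Lambda$ by parts of $\alpha'$. The result is a geodesic of $P'$, hence equal to $\beta_w$, and it shares an edge with $\alpha'$. This contradicts (F2). If it uses $e$, then (2) forces $\ell(w)=h$ and $w$ adjacent to $v$. So $w$ is the second vertex of $\alpha'$, and the rest of $\alpha'$ is a tail. Then $\Lambda$ and this tail meet the rest of the map only along the edge $vw$, and no geodesic to $B$ makes a detour through them. Thus $\beta_w$ is strict.

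Finally, paths from $v$ to $\{A,B\}$ that avoid $e$ have length at least $h+1$. So $e$ is the only descending edge of $v$, and Lemma 4.4 recovers $\Lambda$ and $P'$. ∎

**Recovering the chain: the opening mapping.** Given a nontrivial irreducible diamond, remove lenses one at a time with Lemma 4.6. Work at $u$ when $\ell(u)\ge\ell(w)$, and at $w$, after a half-turn, when $\ell(w)>\ell(u)$. The number of faces decreases, so the process stops at the trivial diamond or at a bridge.

**Proposition 4.7.** *Local closures along the two sides of a chain give a bijection between chains, with their hanging and extra trees, and nontrivial irreducible diamonds. This bijection preserves the slope.*

*Proof.* During the opening, let $a_0,\dots,a_j$ be the successive labels of the corner $u$, and $b_0,\dots,b_k$ those of $w$. At the end, $a_j=b_k=\mu$. The smaller of the two current labels never increases, so all these numbers are at least $\mu$. The corner $w$ moves only when it is strictly higher than $u$, so $b_i>\mu$ for $i<k$. Thus
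$$a_0,\dots,a_j=b_k,\dots,b_0$$
is a walk with steps $\pm1$ whose last minimum is at position $j$.

Conversely, split any such walk at its last minimum. The rule for choosing the corner interleaves the two parts in exactly one way. It exhausts both: once one part has been used up, the rule always selects the other.

By Lemmas 4.5 and 4.6, an irreducible diamond is therefore equivalent to a walk, a binary tree for each step, and an optional tree for the final bridge. This is a chain, with the walk as its sequence of heights and $e_j$ as its special edge. The trivial diamond corresponds to the excluded chain with no tree at all.

It remains to compare additions with local closures. We argue by induction, outward from the special edge, which is replaced by a vertex or a bridge. Suppose that the part beyond a node $v$ has been closed into the trimmed diamond $P'$. Add the tree $\tau$ at $v$ and the preceding edge $uv$.

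- If $\tau$ is on the left, the contour reads $\beta'$ backwards, $\Lambda(\tau)$, $vu$, $uv$, $\alpha'$. Local closures glue the short side along $\beta'$, and the last step of the lens to $vu$. This is the left addition.
- If $\tau$ is on the right, the contour reads $\beta'$ backwards, $vu$, $uv$, $\Lambda(\tau)$, $\alpha'$. The first edge of $\beta'$ is not in a tail, since $v$ is higher than $w$ in $P'$. Local closures glue this edge to $vu$, and the long side along $\alpha'$. This is the right addition.

The same argument applies at $w$. ∎

### 4.4 The closure is a bijection

The *opening* of a pointed irreducible quadrangulation consists in cutting it into diamonds by Theorem 4.2 and opening each of them. The next statement makes Theorem 1.1 precise.

**Theorem 4.8.** *For $g\ge1$, the closure is a bijection between balanced maps of genus $g$ with $n$ leaves and pointed irreducible quadrangulations of genus $g$ with $n$ faces and a marked spoke. A map with $E$ chains gives a quadrangulation with $2E$ spokes. The inverse mapping is the opening.*

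*Proof.* Perform first the local closures along each chain. By Proposition 4.7, this is a bijection from balanced maps to systems of irreducible diamonds. The remaining local closures form the gluing, and Theorem 4.2 applies. ∎

### 4.5 Specialization to triangulations

Regard each extra tree as attached at the end of the special edge. The two bicolorations of the closure induce two colorings of the nodes. In each, the ends of a special edge have the same color, and all other adjacent nodes have different colors. Call a balanced map *triangular* if, in one of these colorings:

- every white junction has degree 3 in the core;
- no stem is attached to a black node;
- a chain has an extra tree exactly when its special edge has white ends.

**Theorem 4.9.** *The closure and the angular mapping give a bijection between triangular balanced maps of genus $g$ and pointed triangulations of genus $g$ whose lift to the cover of Section 2.3 is a simple graph, with a marked spoke in their angular map.*

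*Proof.* Pointed triangulations correspond to quadrangulations with a black pole and all white vertices of degree 3.

We compute degrees with Lemma 4.1. Every node starts with degree at least 3, and a contraction creates a vertex of degree at least 4. A bridge replaces the special edge by one edge at each of its ends. At $t$ this is the first edge of the extra tree. At $s$ it is an edge that behaves as a stem. Each stem then adds 1 to the degree of the vertex it reaches, and all edges at the pole arise in this way. So the pole is black and all white degrees equal 3 exactly under the three conditions.

In the cover, a double edge of the angular map means that a triangle has a repeated vertex, which happens exactly when there is a loop. In the absence of loops, a 4-cycle corresponds to two triangles sharing two vertices $x,y$. It bounds a face exactly when the two triangles have the same edge $xy$. Hence irreducibility is equivalent to simplicity of the lifted triangulation. ∎

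## 5. Application: counting pointed irreducible quadrangulations

Let $U=z+U^2$ be the series counting binary trees by leaves. Let $N(m,k)$ be the number of walks with $m$ steps $\pm1$ and sum $k$, and put $w_k=\sum_mN(m,k)U^m$. Chains of slope $k$ are counted by
$$W_k=(1+U)\,w_k-\mathbf 1_{k=0}.$$

**Corollary 5.1.** *The number of pointed irreducible quadrangulations of genus $g$ with $n$ faces and a marked oriented edge is*
$$p_{g,n}=2n\,[z^n]\sum_K\frac1{E(K)}\sum_{\ell}\ \prod_{xy\in K}W_{\ell(y)-\ell(x)}.$$
*Here $K$ ranges over the rooted schemes of genus $g$, and $\ell$ over the integer labellings of the vertices of $K$ up to translation.*

*Proof.* Count in two ways the objects with both a marked spoke and a marked oriented edge. There are $2E(K)$ choices for the first and $4n$ for the second. ∎

In genus 1 there are two rooted schemes. The classical formula $w_k=w_0x^{|k|}$, with $x=U(1+x^2)$ and $w_0^2=1/(1-4U^2)$, gives
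$$\sum_n\frac{p_{1,n}}n z^n=\frac23\sum_kW_k^3+W_0^2=\frac{U^2(1+4U)}{(1-2U)^2(1+2U)}=z^2+8z^3+39z^4+\cdots$$

For comparison, rooted essentially 3-connected toroidal maps are counted by $z^2+2z^3+11z^4+\cdots$ [BFL21]. The difference at order 3 can be checked directly. The quadrangulation with two faces has 8 automorphisms. There are 12 ways to insert in it a pole of degree 2 inside a face, or of degree 1 inside a doubled edge. These contribute $4\cdot12/8=6$.

## 6. Application: sampling polyhedral maps

Fix $g\ge1$. We use one result of Bender, Gao, Richmond and Wormald [BGRW96]; see also [BeG11]. The number of rooted 3-connected maps of genus $g$ with $n$ edges is
$$\Theta\big(n^{5(g-1)/2}\,4^n\big), \tag{3}$$
and almost all of them have face-width at least 3.

Choose a spanning tree in each rooted scheme, and call the $2g$ remaining edges *closing edges*. Put $c_m=4^{-m}\binom{2m}{m}$. Then $2^{-m}N(m,k)\le c_{\lceil m/2\rceil}\le 2c_m$. The sampler repeats the following trial until it succeeds.

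1. Draw a rooted scheme $K$ with $E$ edges, a set $X$ of its edges, and an integer $m\ge0$, with probability proportional to
$$\frac1E\binom{m+E-g-1}{m}\,2^m\,[z^n]U^{m+|X|}.$$
2. Split $m$ into parts $m_e$, one for each edge, with a Pólya urn. The initial weight is $1/2$ on closing edges and 1 on the others.
3. Draw a uniform walk with $m_e$ steps on each edge of the spanning tree. Balance now prescribes the slope $k_e$ of each closing edge. Accept each closing edge with probability $N(m_e,k_e)/(2^{m_e+1}c_{m_e})$, and draw its walk uniformly. Reject if some $e\notin X$ has $m_e=0$.
4. Draw a uniform sequence of $m+|X|$ binary trees with $n$ leaves in total. Use them as the hanging trees and as the extra trees of the chains in $X$.
5. Close the balanced map. Reject if there is a 2-cycle or a non-facial 4-cycle. Otherwise choose a uniform oriented edge as root, color its origin black, and invert the angular mapping.

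**Proposition 6.1.** *For all large $n$, the output is a uniform rooted polyhedral map of genus $g$ with $n$ edges. The expected number of operations is $O(n)$.*

*Proof.* Let $Z_n$ be the total weight in step 1. The urn produces a given splitting with probability
$$\prod_{e\text{ closing}}c_{m_e}\Big/\binom{m+E-g-1}{m}.$$
Multiplying the probabilities of steps 1 to 4 shows that each balanced map with $E$ chains is produced with probability $4^{-g}/(EZ_n)$.

The angular map of a rooted polyhedral map has $n+2-2g$ possible poles, all allowed by Lemma 3.1. Each pole comes with $2E$ spokes, where $E$ depends on the pole. So one trial returns this map with probability
$$\frac{(n+2-2g)\,4^{-g}}{2n\,Z_n},$$
which does not depend on the map.

Since $1-2U=\sqrt{1-4z}$ and $E\le6g-3$,
$$Z_n=\sum_K\frac1E\,[z^n]\frac{(1+U)^E}{(1-2U)^{E-g}}=O\big(n^{5(g-1)/2}4^n\big).$$
By (3), the probability of success is bounded away from zero.

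The $O(n)$ weights in step 1 are computed by successive ratios, from $[z^n]U^j=\frac j{2n-j}\binom{2n-j}{n}$. The forest is drawn with the cycle lemma, and the closure is performed with a stack. The final test checks that the graph is simple and has exactly $n$ four-cycles. This takes linear time in bounded genus, by the algorithm of Chiba and Nishizeki for graphs of bounded arboricity [CN85]. ∎

The same estimate proves the assertion of Section 1.1 on positive proportion.

## 7. Application: coding essentially 3-connected maps

**Proposition 7.1.** *An essentially 3-connected map of genus $g\ge1$ with $n$ edges can be encoded in polynomial time with $2n+O(g\log n)$ bits, and decoded in linear time. For fixed $g$, this length is optimal up to $O(\log n)$ bits.*

*Proof.* Choose a pole and a spoke in the angular map, and open it. The cutting is explicit (Section 8), and each lens is found by a shortest-path computation.

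A binary tree with $j$ leaves has a prefix code of $2j-1$ bits. One more bit gives its side. The scheme, the chain lengths, the presence of extra trees and the bicoloration take $O(g\log n)$ bits, since $n\ge2g$. Decoding is the closure. The lower bound follows from (3). ∎

## 8. Proof of Theorem 4.2

We first define canonical paths from the branch vertices to the poles. We then show that they cut the surface into diamonds, that every diamond system arises from them, and that they never enter a short cycle of a gluing of irreducible diamonds.

### 8.1 The cutting paths

Let $Q$ be any pointed quadrangulation, and let $T$ be given by Theorem 3.2. The punctured surface retracts onto $T$, so the lift $\widetilde T$ is an infinite plane tree. Each of its faces has a bi-infinite contour and contains one pole, which we use as the name of the face. The tree consists of the lifted core with finite trees attached.

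In counterclockwise order within a corner of $\widetilde T$, the arriving chords come before the leaving chord. So the successor of a chord leaves from the corner where that chord arrives. It follows that *the target of an edge is the face in which it lies*.

A vertex of degree $d$ in the core is incident to $d$ different faces, and any other vertex of $\widetilde T$ to one. Hence the branch vertices are the junctions. The spokes are the chords leaving the last corner of a junction in each incident face, so they correspond to the corners of the scheme of $T$. The two faces along a chain have exactly the vertices of that chain in common.

Fix a face $s$. For an incident vertex $y$, let $I(y)$ be the contour interval from its first to its last corner in $s$. It consists of corners of $y$ and of the finite trees hanging from $y$. These intervals are nested or disjoint.

For a junction $x$ incident to $s$, the *cutting path* $\lambda(x,s)$ starts at $x$ and always leaves the current vertex by the chord of its last corner in $s$. Two such paths coincide from their first common vertex on.

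**Lemma 8.1.** *Let $y\ne x,s$ be a vertex of $\lambda(x,s)$. The path enters $y$ at its first corner. Every core vertex met by the contour strictly between $I(x)$ and $I(y)$ has label greater than $\ell(y)$.*

*Proof.* Consider the corners from the start of $I(x)$ until the arrival at $y$. Each of them is either passed over by a chord, and then has label greater than $\ell(y)$, or lies in $I(y')$ for an earlier vertex $y'$ of the path.

The arrival corner comes after these intervals $I(y')$, so by nesting they contain no corner of $y$. An earlier corner of $y$ would thus precede $I(x)$, and $x$ would lie in a finite tree hanging from $y$. This is impossible for a core vertex. The second assertion follows because $I(y')$ contains no core vertex other than $y'$. ∎

**Lemma 8.2.** *The path $\lambda(x,s)$ is the only descending path from $x$ to $s$ whose edges all have target $s$ and which satisfies the following condition.*

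**(L)** *For each edge $f$ of the path, turn counterclockwise from $f$ around its origin until the next descending edge $f'$. If the preceding edge of the path has not been met on the way, then the target of $f'$ is not $s$.*

*Proof.* Suppose that a path starts at $y=x$, or enters $y$ at its first corner. The chords of target $s$ leave $y$ consecutively in counterclockwise order, from the first corner to the last. So (L) holds at $y$ exactly when the path leaves by the last corner. The claim follows by induction, using Lemma 8.1. ∎

### 8.2 Existence of a decomposition into diamonds

Consider a chain of $\widetilde T$ from $u$ to $w$, with the face $A$ on its right and the face $B$ on its left. Put
$$\alpha_u=\lambda(u,A),\quad\alpha_w=\lambda(w,A),\quad\beta_w=\lambda(w,B),\quad\beta_u=\lambda(u,B).$$
The cutting paths do not cross. They divide each face of the lifted core into regions, one for each chain on its boundary. The two regions along our chain form a plane submap $P$ of $\widetilde Q$, bounded by these four paths. Every face of $\widetilde Q$ lies in exactly one such submap.

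**Lemma 8.3.** *The map $P$ is a nontrivial diamond.*

*Proof.* The four sides are descending, so they are geodesics of the required lengths. The two first edges at $u$ have different targets, and likewise at $w$. Also $u\ne w$ in the cover. By symmetry, it remains to prove that $\alpha_u$ is strict.

Let a descending path of $P$ leave $\alpha_u$ at a vertex $y$. By Lemma 8.1, the other chords of $A$ leaving $y$ lie on the right of $\alpha_u$, outside $P$. So the path leaves by a chord of $B$, and $y$ lies on the chain.

Each vertex incident to $B$ is a core vertex or hangs from one. As the path follows chords of $B$, this core vertex moves weakly forward along the contour of $B$. That contour runs along the chain from $w$ to $u$. The path could therefore return to the chain only between $y$ and $u$. All labels there are at least $\ell(y)$ by Lemma 8.1, so it never returns. It thus uses only chords of $B$, and does not end at $A$. ∎

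These diamonds form a system on the scheme of $T$, rooted at the corner of the marked spoke. Indeed, their slopes are differences of labels. Each cutting path is a weak side of one diamond and a strict side of the next, so the gluing of this system is $Q$.

### 8.3 Uniqueness of the decomposition

Now let $Q$ be the gluing of an arbitrary diamond system, with scheme $K$. Draw the edges of $K$ through their diamonds. The closure takes place in the face of $K$, and never merges two vertices of $K$. So the lift $\widetilde K$ is a plane tree with one pole in each face.

The ends $A,B$ of a lifted diamond are the two distinct poles on either side of its edge. For a vertex $x$ of $\widetilde K$ and an incident face $s$, let $\gamma(x,s)$ be the path formed by the two sides glued at that corner.

Within a diamond $P$, the successor rule can be applied using only the edges of $P$. It leads each edge to $A$ or $B$, its *target in $P$*. The edges of a side have the end of that side as their target in $P$. For weak sides this is (F1). For strict sides it holds because the outer face is on the right.

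**Lemma 8.4.** *The target of an edge in a diamond containing it equals its target in $\widetilde Q$.*

*Proof.* Let $e$ have target $s$ in $P$, and assume that its lower end $y$ is not a pole. By induction on labels, it suffices to show that the successor of $e$ in $\widetilde Q$ has target $s$ in some diamond.

Turn counterclockwise around $y$ from $e$. If a descending edge is met before leaving $P$, we are done. Otherwise we leave $P$ across an edge $e'$ that arrives at $y$ with the outer face on its right. This edge lies on a strict side. It has the same successor in $P$ as $e$, so that side ends at $s$.

In the adjacent diamond, $e'$ lies on a weak side ending at $s$, and so has target $s$ there. Repeat the argument from $e'$ in that diamond. The process stops, since $y$ has finite degree and each edge lies on finitely many sides. ∎

Thus all edges of $\gamma(x,s)$ have target $s$. A vertex of degree $d$ in $K$ therefore has degree at least $d$ in the core of $T$. Equation (1) holds for both $K$ and the scheme of $T$. Hence the vertices of $\widetilde K$ are exactly the junctions of $\widetilde T$, with the same incident poles.

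**Lemma 8.5.** *The paths $\gamma(x,s)$ satisfy* (L).

*Proof.* Let $f$ be an edge of $\gamma=\gamma(x,s)$ with origin $y$. Let $f'$ be the next descending edge, and assume that it is met before the preceding edge of $\gamma$. The path $\gamma$ is a strict side of the diamond $P$ on its left, say $\alpha_u$, with $A=s$. If $f'$ is met within $P$, it has target $B$, by (F1) and Lemma 8.4.

Suppose first that $f$ is not in a tail of $P$. Then we can leave $P$ before meeting $f'$ only across an edge of $\beta_w$ arriving at $y$. The edge $f'$ is the successor of that edge, and again has target $B$.

Suppose now that $f$ is in the tail. It then lies also on $\gamma'=\gamma(w,s)$. If $y=w$, or if $f'$ is met before the preceding edge of $\gamma'$, the claim reduces to the same claim for $\gamma'$. This reduction occurs only finitely often, since $f$ lies on finitely many sides. Otherwise $f'$ lies between the preceding edges of $\gamma'$ and of $\gamma$, hence within $P$. ∎

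By Lemma 8.2, $\gamma(x,s)=\lambda(x,s)$. In both $\widetilde K$ and the lifted scheme of $T$, two vertices are adjacent exactly when they have two incident poles in common. The schemes therefore agree. So do the diamonds, which are bounded by the same paths. This proves that gluing is a bijection.

### 8.4 Irreducibility

The diamonds are submaps of $\widetilde Q$, so they are irreducible if $Q$ is.

Conversely, assume that all diamonds are irreducible. Let $Z$ be a cycle of $\widetilde Q$ of length 2 or 4, with open interior $D$. It suffices to show that no cutting path has an edge in $D$. The faces of $D$ then lie in a single diamond, whose irreducibility applies to $Z$.

There is no pole in $D$, so every maximal descending path from $D$ meets $Z$. Hence all labels in $D$ exceed the minimal label on $Z$. Two observations follow.

- If $z$ has minimal label on $Z$, all edges of $\overline D$ arriving at $z$ have the same target, since no descending edge separates them.
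- If an edge arrives from $D$ at a local maximum of $Z$, its successor lies in $\overline D$.

**Cycles of length 2.** By these observations, all edges of $\overline D$ have the same target. In particular, $D$ contains no branch vertex. Suppose that a cutting path enters $D$, and let $f$ be its first edge there. Then $f$ starts at the upper vertex of $Z$. The next descending edge counterclockwise lies in $\overline D$, and is met before the preceding edge of the path. It has the same target as $f$, contradicting (L). Hence $\widetilde Q$ has no 2-cycle.

**Cycles with labels $i,i+1,i,i+1$.** By the observations, the edges of $\overline D$ have at most two targets. So $D$ contains no branch vertex. A cutting path could enter $D$ only by an edge from label $i+1$ to label $i$. Such an edge would be parallel to an edge of $Z$, which is now excluded.

**Cycles with labels $i,i+1,i+2,i+1$.** Let $y$ be the highest vertex of $Z$ and $z$ the lowest. Let $yy_1z$ and $yy_2z$ be the two descending paths along $Z$, with $D$ on the right of the first.

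An edge of $\overline D$ arriving at $y_1$ has successor $y_1z$. An edge of $\overline D$ arriving at $y_2$ has the same successor as $yy_2$. So the edges of $\overline D$ again have at most two targets, and $D$ contains no branch vertex.

Let $f$ be the first edge of a cutting path in $D$. As there are no parallel edges, $f$ goes from $y$ to a vertex of $D$ with label $i+1$. The next descending edge $f'$ counterclockwise ends in $D$ or at $y_1$. It is met before the preceding edge of the path. The successors of $f$ and $f'$ both lie in $\overline D$ and arrive at $z$. Hence $f$ and $f'$ have the same target, contradicting (L).

Thus $Q$ is irreducible, which completes the proof of Theorem 4.2. ∎
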